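\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\uU}{\underline{U}}
\newcommand{\uW}{\underline{W}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\io}{\int_\Omega}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title[A short proof of blow-up in a two-species chemotaxis system]
{A short proof of the critical blow-up lines in a two-species quasilinear
chemotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44, 35B33, 35K59, 35Q92, 92C17}
\keywords{Two-species chemotaxis; finite-time blow-up; smooth barrier;
global boundedness}

\begin{abstract}
We consider the Neumann problem for
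\begin{align}\tag{$\star$}
\begin{cases}
u_t=\nabla\cdot(D(u)\nabla u-S(u)\nabla v), & 0=\Delta v-\fint_\Omega w+w,\\
w_t=\nabla\cdot(\nabla w-w\nabla z), & 0=\Delta z-\fint_\Omega u+u
\end{cases}
\end{align}
in dimension $n\ge3$, where $D(s)$ and $S(s)$ behave like $s^p$ and $s^q$ for
large $s$. Zeng and Li showed that, in a ball, finite-time blow-up occurs if
$q-p>2-\frac n2$ and $q>1-\frac n2$. We give a short proof of their theorem.
The averages of $u$ and $w$ over concentric balls are bounded below by two
powers of a single smooth function, and the only estimate needed is one
inequality at a first point of contact. We also derive their two complementary
theorems from a common differential inequality: solutions are bounded if
$q-p<2-\frac n2$, and global if $q\le1-\frac n2$. The case of equality in the
last condition was not covered by their result.
\end{abstract}
\maketitle

\section{Introduction}

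This paper is concerned with the system
\begin{align}\label{sys}
\begin{cases}
u_t=\nabla\cdot(D(u)\nabla u)-\nabla\cdot(S(u)\nabla v), & x\in\Omega,\ t>0,\\
0=\Delta v-\mu_w+w,\quad \mu_w=\fint_\Omega w, & x\in\Omega,\ t>0,\\
w_t=\Delta w-\nabla\cdot(w\nabla z), & x\in\Omega,\ t>0,\\
0=\Delta z-\mu_u+u,\quad \mu_u=\fint_\Omega u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=\partial_\nu z=0,
 & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad w(x,0)=w_0(x), & x\in\Omega,
\end{cases}
\end{align}
in a smooth bounded domain $\Omega\subset\mathbb R^n$, $n\ge3$. Each of the
populations $u$ and $w$ is attracted by a chemical that the other one emits.
This coupling was introduced by Tao and Winkler \cite{TW15}, and the form of
the signal equations goes back to J\"ager and Luckhaus \cite{JL}. We think of
$D(s)$ and $S(s)$ as comparable to $s^p$ and $s^q$ for large $s$.

For one species and one chemical, the relevant lines in the $(p,q)$-plane are
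$q-p=\frac2n$ and $q=0$; see Winkler and Djie \cite{WD} and Lankeit \cite{La}.
For quasilinear systems with two species, boundedness criteria were given by
Zheng \cite{Zheng} and Zhong \cite{Zhong}. Zeng and Li \cite{ZL} found that the
critical lines of \eqref{sys} are
\[
q-p=2-\frac n2\qquad\text{and}\qquad q=1-\frac n2 .
\]

The main part of \cite{ZL} is the proof of blow-up. Like the related work of
Cai, Li and Zeng \cite{CLZ}, it follows a method of Tao and Winkler
\cite{TW25}. Subsolutions for the accumulated masses are glued together from a
linear function and a power, along an interface driven by an ODE. The
differential inequalities are then checked separately in an inner, an
intermediate and an outer region, and a comparison principle for
$W^{2,\infty}_{loc}$ functions is proved in order to use them. Our purpose is
to show that the gluing, the estimates by regions and the weak comparison
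principle can all be dispensed with.

\medskip
\noindent\textbf{Main results.} Throughout, we suppose that
\begin{align}\label{DS}
D,S\in C^3([0,\infty)),\qquad D>0\text{ on }[0,\infty),\qquad
S>0\text{ on }(0,\infty),\qquad S(0)=0,
\end{align}
and that
\begin{align}\label{init}
u_0,w_0\in W^{1,\infty}(\Omega)\ \text{ are positive in }\overline\Omega .
\end{align}
The following is the blow-up theorem \cite[Theorem 1.1]{ZL}.

\begin{thm}\label{thm1}
Let $\Omega=B_R(0)\subset\mathbb R^n$, $n\ge3$. Let $D$ and $S$ satisfy
\eqref{DS} and
\begin{align}\label{growth}
D(s)\le k_Ds^p,\qquad S(s)\ge k_Ss^q\qquad\text{for }s\ge1,
\end{align}
where $k_D,k_S>0$ and $p,q\in\mathbb R$ are such that
\begin{align}\label{pq}
q-p>2-\frac n2\qquad\text{and}\qquad q>1-\frac n2 .
\end{align}
Let $0<\mu_\star\le\mu^\star$. For every sufficiently small $T>0$ there are
$M_1,M_2\in C^0([0,R])$ with the following property. If $u_0,w_0$ are radially
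symmetric and satisfy \eqref{init}, $\mu_u,\mu_w\in[\mu_\star,\mu^\star]$ and
\begin{align}\label{conc}
\int_{B_r(0)}u_0\,dx\ge M_1(r),\qquad \int_{B_r(0)}w_0\,dx\ge M_2(r),
\qquad r\in(0,R),
\end{align}
then the classical solution of \eqref{sys} blows up at a time $\Tm\le T$.
Smooth data of this kind exist for any prescribed
$\mu_u,\mu_w\in[\mu_\star,\mu^\star]$.
\end{thm}

\begin{rem}
In \cite{ZL} the numbers $\mu_\star,\mu^\star$ appear only in the proof, where
$M_1$ and $M_2$ are constructed in terms of them. Some dependence on the masses
is unavoidable: if $(u_0,w_0)$ satisfies \eqref{conc}, then so does the
constant steady state $(\max u_0,\max w_0)$.
\end{rem}

\begin{rem}
We bound the averages of $u$ and $w$ over $B_r(0)$ from below by multiples of
\[
\e^{-t/T}\rho^{-\alpha}\quad\text{and}\quad \e^{-t/T}\rho^{-\beta},
\qquad \rho=r^2+(T-t)^{1/\eta}.
\]
At a first point of contact, the equation yields an upper bound for $1/T$ that
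does not depend on $T$. So there is no contact when $T$ is small.

Several ingredients are known. The use of the cooperative structure, with
power-like lower bounds damped exponentially in time, is due to \cite{TW25}.
The limiting exponents $(\alpha,\beta)=(1,\frac n2)$ correspond to those of
\cite{ZL}. Averages over balls are a standard tool for the Keller--Segel
system; see Souplet and Winkler \cite{SW}. Profiles of the form
$(r^2+\tau(t)^3)^{-1}$ occur in the inner part of the subsolution in \cite{JL}
and, with a time-dependent amplitude, in the work of Mao, Liu and Li \cite{MLL}
on a four-dimensional problem. Zhai, Feng and Wang \cite{ZFW} use a
self-similar subsolution for a one-species model. The simplification here comes
from using two powers of the same $\rho$ on the whole ball, and from tying the
damping rate to $T$.
\end{rem}

The range \eqref{pq} is sharp by the next two theorems. The first is
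\cite[Theorem 1.2]{ZL}. The second extends \cite[Theorem 1.3]{ZL} from
$q<1-\frac n2$ to $q\le1-\frac n2$. In both, $\Omega\subset\mathbb R^n$ is any
smooth bounded domain, $n\ge3$, and
\begin{align}\label{growth2}
D(s)\ge K_D(1+s)^p,\qquad S(s)\le K_S(1+s)^q\qquad\text{for }s\ge0
\end{align}
with $K_D,K_S>0$ and $p,q\in\mathbb R$.

\begin{thm}\label{thm2}
Assume \eqref{DS}, \eqref{init}, \eqref{growth2} and $q-p<2-\frac n2$. Then the
solution of \eqref{sys} is global, and $u$ and $w$ are bounded in
$\Omega\times(0,\infty)$.
\end{thm}

\begin{thm}\label{thm3}
Assume \eqref{DS}, \eqref{init}, \eqref{growth2} and $q\le1-\frac n2$. Then the
solution of \eqref{sys} is global.
\end{thm}

Section~\ref{s2} recalls the local theory. Section~\ref{s3} contains the whole
proof of Theorem~\ref{thm1}. Sections~\ref{s4} and~\ref{s5}, which are
independent of it, treat Theorems~\ref{thm2} and~\ref{thm3}.

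\section{Local existence and extensibility}\label{s2}

We take for granted the standard local theory, which comes from the fixed point
arguments of \cite{TW15,WD} and is also the starting point of \cite{ZL}. It
serves to define the solution and its existence time.

\begin{prop}\label{local}
Under \eqref{DS} and \eqref{init}, problem \eqref{sys} has a unique maximal
classical solution with $\io v=\io z=0$. It is defined for $0\le t<\Tm\le\infty$,
and
\[
u,w\in C^0(\overline\Omega\times[0,\Tm))\cap C^{2,1}(\overline\Omega\times(0,\Tm)),
\qquad v,z\in C^{2,0}(\overline\Omega\times(0,\Tm)).
\]
The functions $u,w$ are positive in $\overline\Omega\times[0,\Tm)$, and
$\mu_u,\mu_w$ are constant in time. If $\Tm<\infty$, the solution blows up:
\[
\limsup_{t\nearrow\Tm}\big(\|u(\cdot,t)\|_{L^\infty(\Omega)}
+\|w(\cdot,t)\|_{L^\infty(\Omega)}\big)=\infty .
\]
Radially symmetric data in a ball give radially symmetric solutions.
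\end{prop}

\section{Finite-time blow-up. Proof of Theorem \ref{thm1}}\label{s3}

\subsection{Averages over balls}
We regard radial functions as even functions of $r\in[-R,R]$, and set
\[
U(r,t):=n\int_0^1\sigma^{n-1}u(\sigma r,t)\,d\sigma,\qquad
W(r,t):=n\int_0^1\sigma^{n-1}w(\sigma r,t)\,d\sigma .
\]
These are the averages of $u$ and $w$ over $B_{|r|}(0)$. They are even in $r$,
continuous for $t\ge0$, and of class $C^{2,1}$ for $t>0$, also at $r=0$. At
$r=\pm R$ they equal $\mu_u$ and $\mu_w$. For an even $C^2$ function $f$, let
\[
Lf:=f_{rr}+\frac{n+1}{r}f_r\quad(r\ne0),\qquad Lf(0):=(n+2)f_{rr}(0).
\]

\begin{lem}\label{avg}
For $|r|\le R$ and $0<t<\Tm$ we have $u=U+\frac rnU_r$, $w=W+\frac rnW_r$ and
\begin{align}\label{UW}
U_t=D(u)\,LU+S(u)\,(W-\mu_w),\qquad W_t=LW+w\,(U-\mu_u).
\end{align}
\end{lem}

\begin{proof}
By evenness and continuity we may assume $r>0$. From $(r^nU)_r=nr^{n-1}u$ we
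get $u=U+\frac rnU_r$, and hence $\frac nru_r=LU$. Averaging the first two
equations of \eqref{sys} over $B_r(0)$ gives
\[
U_t=\frac nr\big(D(u)u_r-S(u)v_r\big),\qquad -\frac nrv_r=W-\mu_w .
\]
This is the equation for $U$. The same computation applies to $W$.
\end{proof}

\subsection{A smooth barrier}
Fix $\eta\in(0,\frac12)$ so small that $\alpha:=1+\eta$ and
$\beta:=\frac n2-\eta$ satisfy
\begin{align}\label{exp}
\gamma:=\beta+\alpha(q-1)>\max\{\eta,\ 1+\alpha p\}.
\end{align}
This is possible because for $\eta=0$ the inequality is precisely \eqref{pq}.
Since $n\ge3$, both $\alpha$ and $\beta$ lie in $(1,\frac n2)$. Put
$\varepsilon:=\frac12\mu_\star\min\{R^{2\alpha},R^{2\beta}\}$. For $T\in(0,1)$,
$|r|\le R$ and $0\le t<T$, define
\[
\rho:=r^2+(T-t)^{1/\eta},\qquad
\uU:=\varepsilon\,\e^{-t/T}\rho^{-\alpha},\qquad
\uW:=\varepsilon\,\e^{-t/T}\rho^{-\beta},
\]
and
\[
M_1(r):=2|B_r(0)|\,\uU(r,0),\qquad M_2(r):=2|B_r(0)|\,\uW(r,0).
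\]
Then $\rho\le R^2+1$, and $\uU,\uW\le\frac12\mu_\star$ at $r=\pm R$. We
differentiate, and use $r^2\le\rho$ and $(T-t)^{\frac1\eta-1}\le\rho^{1-\eta}$,
to find
\begin{align}
\frac{\uU+\frac rn\uU_r}{\uU}&=1-\frac{2\alpha r^2}{n\rho}
 \in\Big[1-\frac{2\alpha}n,\,1\Big],\label{d1}\\
\frac{L\uU}{\uU}&=-\frac{2\alpha(n+2)}{\rho}+\frac{4\alpha(\alpha+1)r^2}{\rho^2}
 \ge-\frac{2\alpha(n+2)}{\rho},\label{d2}\\
\frac{\uU_t}{\uU}&=-\frac1T+\frac\alpha\eta\,\frac{(T-t)^{\frac1\eta-1}}{\rho}
 \le-\frac1T+\frac\alpha\eta\,\rho^{-\eta}.\label{d3}
\end{align}
The same formulas hold for $\uW$, with $\beta$ in place of $\alpha$.

\begin{lem}\label{key}
If $T$ is sufficiently small, then for all initial data as in
Theorem~\ref{thm1},
\[
U>\uU\quad\text{and}\quad W>\uW\qquad
\text{for }|r|\le R,\ \ 0\le t<\min\{T,\Tm\}.
\]
\end{lem}

\begin{proof}
The positive constants $c_i$ and $\rho_0$ below depend neither on $T$ nor on
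the initial data.

Both inequalities hold at $t=0$ by \eqref{conc}, and at $r=\pm R$ because
$\mu_u,\mu_w\ge\mu_\star$. If the assertion is false, there is a first time
$t_0>0$ at which one of them becomes an equality, at some $r_0\in(-R,R)$.

Suppose that $U=\uU$ at $(r_0,t_0)$. At this point
\[
U_r=\uU_r,\qquad U_{rr}\ge\uU_{rr},\qquad U_t\le\uU_t,\qquad W\ge\uW .
\]
In particular $LU\ge L\uU$, whether or not $r_0=0$. Moreover
$u=\uU+\frac rn\uU_r$, so \eqref{d1} and $\alpha<\frac n2$ give
\begin{align}\label{size}
c_1\rho^{-\alpha}\le u\le U\le\varepsilon\rho^{-\alpha}.
\end{align}
By \eqref{UW} we have $\uU_t\ge D(u)L\uU+S(u)(\uW-\mu^\star)$. Dividing by
$U=\uU$ and using \eqref{d2} and \eqref{d3}, we obtain
\begin{align}\label{contact}
\frac1T\le\frac\alpha\eta\,\rho^{-\eta}+2\alpha(n+2)\frac{D(u)}{\rho}
-\frac{S(u)}{U}\Big(\frac\varepsilon\e\,\rho^{-\beta}-\mu^\star\Big).
\end{align}
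If $\rho$ is small, then $u\ge1$ and the last bracket is at least
$\frac{\varepsilon}{2\e}\rho^{-\beta}$. By \eqref{growth} and the two-sided
bound \eqref{size}, the right-hand side of \eqref{contact} is then at most
\[
\frac\alpha\eta\,\rho^{-\eta}+c_2\rho^{-(1+\alpha p)}-c_3\rho^{-\gamma},
\]
which by \eqref{exp} is negative for small $\rho$. Hence
$\rho_0\le\rho\le R^2+1$ for some $\rho_0>0$. Now \eqref{size} confines $u$ and
$U$ to a fixed compact subset of $(0,\infty)$. As $D$ and $S$ are continuous,
\eqref{contact} yields $\frac1T\le c_4$, which is false for small $T$.

If instead $W=\uW$ at $(r_0,t_0)$, the same argument applies with the species
exchanged, that is, with $(\beta,\alpha,1,s,0,1)$ in place of
$(\alpha,\beta,D(s),S(s),p,q)$. The conditions $\alpha<\frac n2$ and
\eqref{exp} turn into $\beta<\frac n2$ and $\alpha>\max\{\eta,1\}$, and both
are satisfied.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
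Take $T$ as in Lemma~\ref{key}. Then
\[
u(0,t)=U(0,t)>\frac\varepsilon\e\,(T-t)^{-\alpha/\eta},
\qquad 0\le t<\min\{T,\Tm\}.
\]
If $\Tm>T$, this contradicts the continuity of $u$ at $(0,T)$. Thus $\Tm\le T$,
and the solution blows up by Proposition~\ref{local}.

To obtain admissible data with prescribed $\mu_u\in[\mu_\star,\mu^\star]$, let
\[
u_0:=2\Big(\uU+\frac rn\uU_r\Big)(r,0)+c,\qquad c:=\mu_u-2\uU(R,0)\ge0 .
\]
This is a smooth function of $r^2$, and it is positive by \eqref{d1}. Its
average over $B_r(0)$ is $2\uU(r,0)+c$, so it has mean $\mu_u$ and satisfies
\eqref{conc}. We define $w_0$ from $\uW$ in the same way.
\end{proof}

\section{Global boundedness. Proof of Theorem \ref{thm2}}\label{s4}

From now on we assume \eqref{DS}, \eqref{init} and \eqref{growth2}. The letters
$c$ and $C$ denote positive constants that are independent of $t$ and may
change from line to line. As in \cite{ZL}, we combine a Lyapunov functional with
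coupled $L^k$ estimates. We choose the exponents so that the two coupling terms
produce the same power of $u$. One inequality then gives both
Theorem~\ref{thm2} and Theorem~\ref{thm3}.

We use the following form of the Gagliardo--Nirenberg inequality. Let
$a,b,K>0$. For positive $f\in C^1(\overline\Omega)$ with $\io f^b\le K$,
\begin{align}\label{GN}
\io f^{a+\frac{2b}n}+\Big(\io f^{\frac{an}{n-2}}\Big)^{\frac{n-2}n}
\le C\Big(1+\io|\nabla f^{\frac a2}|^2\Big).
\end{align}
To see this, call the second term $N$. H\"older's inequality bounds the first
term by $K^{2/n}N$. Sobolev's inequality gives
$N\le C\io|\nabla f^{a/2}|^2+C\io f^a$. The last integral can be absorbed,
since $\io f^a\le\delta\io f^{a+2b/n}+C_\delta\le\delta K^{2/n}N+C_\delta$ for
every $\delta>0$.

\begin{lem}\label{ineq}
Let $m\ge2$, $j:=m-\frac2n$ and $k:=\frac n2(m-1)+1-q$, with $m$ so large that
$k>\max\{1,-p\}$. Then $y(t):=\frac1k\io(1+u)^k+\frac1j\io w^j$ satisfies
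\begin{align}\label{ode}
y'+c\io\big|\nabla(1+u)^{\frac{k+p}2}\big|^2+c\io w^m
\le C\io(1+u)^{k+q-1+\frac n2}\qquad\text{on }(0,\Tm).
\end{align}
\end{lem}

\begin{proof}
Let $F(s):=\int_0^sS(\sigma)(1+\sigma)^{k-2}d\sigma$. Since
$k+q-1=\frac n2(m-1)>0$, we have $0\le F(s)\le C(1+s)^{\frac n2(m-1)}$. Test the
equations for $u$ and $w$ with $(1+u)^{k-1}$ and $w^{j-1}$. The taxis terms are
\[
(k-1)\io\nabla F(u)\cdot\nabla v\le(k-1)\io F(u)\,w,\qquad
\frac{j-1}j\io\nabla w^j\cdot\nabla z\le\io w^ju,
\]
where we used $-\Delta v\le w$ and $-\Delta z\le u$. By Young's inequality, it
follows that for every $\delta>0$,
\begin{align*}
y'+c\io\big|\nabla(1+u)^{\frac{k+p}2}\big|^2+c\io|\nabla w^{\frac j2}|^2
&\le C\io(1+u)^{\frac n2(m-1)}w+\io u\,w^{m-\frac2n}\\
&\le\delta\io w^m+C_\delta\io(1+u)^{\frac{nm}2}.
\end{align*}
The mass of $w$ is conserved, so \eqref{GN} with $a=j$ and $b=1$ gives
$\io w^m\le C(1+\io|\nabla w^{j/2}|^2)$. Choose $\delta$ small. Since
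$\frac{nm}2=k+q-1+\frac n2$, and since additive constants can be absorbed by
$\io(1+u)^{nm/2}\ge|\Omega|$, we arrive at \eqref{ode}.
\end{proof}

The next estimate and its proof are those of \cite{ZL}, where the functional is
adapted from \cite{Zhong}. We include the argument for completeness.

\begin{lem}\label{energy}
If $b:=p-q+2>\frac n2$, then $\io(1+u)^b\le C$ on $(0,\Tm)$.
\end{lem}

\begin{proof}
Let $G(s):=\int_1^s\int_1^\sigma\frac{D(\tau)}{S(\tau)}\,d\tau\,d\sigma\ge0$.
Since $G''(s)\ge c(1+s)^{b-2}$ and $b>1$, we have $G(s)\ge c(1+s)^b-C$ for
$s>0$. The elliptic equations give $\io wz_t=\io\nabla v\cdot\nabla z_t=\io vu_t$.
Therefore $\mathcal F:=\io G(u)+\io w\ln w-\io wz$ satisfies
\begin{align*}
\mathcal F'&=\io(G'(u)-v)\,u_t+\io(\ln w-z)\,w_t\\
&=-\io S(u)\,|\nabla(G'(u)-v)|^2-\io w\,|\nabla(\ln w-z)|^2\le0 .
\end{align*}
As $b>\frac n2$, elliptic regularity and the embedding
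$W^{2,b}(\Omega)\hookrightarrow L^\infty(\Omega)$ give
$\|z\|_{L^\infty}\le C\|u\|_{L^b}$. With $w\ln w\ge-1$ we conclude that
\[
c\,\|1+u\|_{L^b}^b\le C+\mathcal F(0)+\|w_0\|_{L^1}\|z\|_{L^\infty}
\le C+C\|1+u\|_{L^b}.
\]
The claim follows because $b>1$.
\end{proof}

\begin{lem}\label{moser}
If $u,w\in L^\infty((0,\Tm);L^\ell(\Omega))$ for every $\ell<\infty$, then
$\Tm=\infty$ and $u,w$ are bounded.
\end{lem}

\begin{proof}
We use this special case of the Moser iteration lemma \cite[Lemma A.1]{TW12}.
Let $\phi\ge0$ be a classical solution of
$\phi_t=\nabla\cdot(A(\phi)\nabla\phi+f)$ in $\Omega\times(0,T)$, $T\le\infty$,
continuous up to $t=0$, with $\partial_\nu\phi=f\cdot\nu=0$ on $\partial\Omega$.
Suppose that $A\in C^1([0,\infty))$ is bounded below by a positive multiple of
a real power of $1+s$, and that $f\in C^0((0,T);C^1(\overline\Omega))$. If
$\phi$ and $f$ belong to $L^\infty((0,T);L^\ell(\Omega))$ for every
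$\ell<\infty$, then $\phi$ is bounded in $\Omega\times(0,T)$.

In our situation $\nabla v$ and $\nabla z$ are bounded by elliptic regularity.
So the result applies to $u$ with $f=-S(u)\nabla v$, and to $w$ with
$f=-w\nabla z$. Proposition~\ref{local} then gives $\Tm=\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
The hypothesis means that $b=p-q+2>\frac n2$, and it implies
\[
k+q-1+\frac n2<k+p+1<k+p+\frac{2b}n .
\]
By Lemma~\ref{energy} we may use \eqref{GN} with $f=1+u$ and $a=k+p$. Together
with Young's inequality, this absorbs the right-hand side of \eqref{ode} and
leaves
\[
y'+c\Big(\io(1+u)^{\frac{(k+p)n}{n-2}}\Big)^{\frac{n-2}n}+c\io w^m\le C .
\]
For large $m$ we have $\frac{(k+p)n}{n-2}\ge k$, and always $m>j$. By H\"older's
inequality, $y'<0$ whenever $y$ exceeds a certain constant, so $y$ is bounded on
$(0,\Tm)$. Since $k,j\to\infty$ as $m\to\infty$, Lemma~\ref{moser} applies.
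\end{proof}

\section{Global existence. Proof of Theorem \ref{thm3}}\label{s5}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
If $q\le1-\frac n2$, the exponent on the right-hand side of \eqref{ode} is at
most $k$. Hence $y'\le Cy$. If $\Tm$ were finite, $y$ would be bounded on
$(0,\Tm)$ for every large $m$, and Lemma~\ref{moser} would give a contradiction.
\end{proof}

\end{document}
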